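\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\fm}{\mathfrak{m}}
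\newcommand{\fa}{\mathfrak{a}}
\newcommand{\mus}{\mu^{\mathrm{sym}}}

\begin{document}

\title{The Chudnovsky-Chudnovsky theorem for commutative algebras with several generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the theorem of Chudnovsky and Chudnovsky and its refinements, an algebra
with one generator over a finite field has bilinear complexity linear in its
dimension. We prove that this holds for any fixed number of generators. Over a
perfect field, every commutative algebra of dimension $n$ and embedding
dimension at most $d$ has a symmetric multiplication algorithm of length at
most $C_dn$, where $C_d$ depends on $d$ only. The reason is a structure
theorem: such an algebra is a quotient of a subalgebra of a product of
truncated polynomial rings in \emph{one} variable, of total dimension $O_d(n)$.
The proof has three steps:
\begin{itemize}
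\item The algebra is replaced by a complete intersection of comparable length,
without extending the base field.
\item This complete intersection is smoothed along an arc on which the
discriminant vanishes to order $O_d(n)$, in any characteristic.
\item Interpolation is carried out on the normalization of the total space of
the smoothing.
\end{itemize}
For complete intersections the constant is $O(d)$, which gives the bound
$O(n\log n)$ whatever the number of generators. For general algebras we show
that $C_d$ has to grow at least exponentially with $d$.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $\cA$ be a commutative algebra of finite dimension $n$ over a field $K$.
Its bilinear complexity $\mu(\cA/K)$ is the least $r$ for which there is an
identity
\begin{equation}\label{algo}
xy=\sum_{i=1}^r\phi_i(x)\psi_i(y)\,w_i\qquad(x,y\in\cA)
\end{equation}
with linear forms $\phi_i,\psi_i$ on $\cA$ and elements $w_i\in\cA$. Requiring
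$\phi_i=\psi_i$ defines the symmetric bilinear complexity $\mus(\cA/K)$. One
always has $n\leq\mu\leq\mus\leq n(n+1)/2$, and a basic problem is to find the
classes of algebras on which these quantities are linear in $n$.

The answer is known for \emph{monogenous} algebras, the quotients of $K[x]$.
Over an infinite field, interpolation on the line gives $\mus\leq2n-1$, see
\cite{FZ,Winograd}. Over a finite field the line has too few points, and
Chudnovsky and Chudnovsky \cite{ChCh} replaced it by curves of large genus.
Their method was completed and sharpened by Shparlinski, Tsfasman and Vladut
\cite{STV}, Ballet \cite{Ballet}, Cenk and \"Ozbudak \cite{CO} and many others;
see the survey \cite{survey}. Randriambololona \cite{Ran} formulated it for
arbitrary monogenous algebras, and more generally for finite subschemes of
smooth curves. At the end of Section~2 of \cite{Ran} he points out that a local
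algebra needing two or more generators lies on no such curve, and suggests
interpolation on varieties of higher dimension.

For algebras with several generators, the upper bounds we know of concern
ideals of a special shape. Schost \cite{Schost} bounds the bilinear complexity
modulo a monomial ideal, over a large field, by the product of its degree and
its regularity. For triangular sets in $d$ variables, Li, Moreno Maza and
Schost \cite{LMS} obtain a total cost of $4^dn$ up to logarithmic factors.
Bostan, Chowdhury, van der Hoeven and Schost \cite{BCHS} deform a triangular
set to a split one and pay for the precision needed in the deformation
parameter. We are not aware of any subquadratic bound valid for all algebras
with two generators.

The deformations in \cite{Schost,BCHS} are the closest precedent for our
method. They suggest a general approach: by Bl\"aser and Lysikov \cite{BL}, a
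smoothable algebra has \emph{border} rank $n$, and an approximate algorithm can
be made exact \cite{Bini}. There are two obstacles. With three or more
generators an algebra need not be smoothable \cite{Iarrobino}. When it is, the
cost of making the algorithm exact depends on the order of approximation, for
which the general bound is exponential \cite{LL}. Over a finite field there is
a third difficulty, since general position arguments require an extension of
scalars whose degree grows with $n$.

\medskip

Our main results are Theorem~\ref{main} and Corollary~\ref{complexity}. They
show that no hypothesis on the relations is needed. For every perfect field $K$
and every commutative $K$-algebra $\cA$ of dimension $n$ with $d$ generators,
\begin{equation}\label{intro1}
\mus(\cA/K)\leq C_d\,n.
\end{equation}
One can take $C_d=2\,(d+1)!$ if $K$ is infinite, and $C_d=O(2^d(d+1)!)$
uniformly over all finite fields. For instance, a complex algebra with two
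generators has a symmetric multiplication algorithm of length at most $12n$.
If $\cA$ is a local complete intersection, then
\begin{equation}\label{intro2}
\mus(\cA/K)=O(dn)\qquad\text{and}\qquad\mus(\cA/K)=O(n\log 2n),
\end{equation}
with absolute constants. On the other hand, Theorem~\ref{lower} shows that over
every field the constant in \eqref{intro1} is at least exponential in $d$. So
the class of all algebras with $d$ generators has linear complexity for each
fixed $d$, and the restriction on $d$ cannot be removed.

What we actually prove is that $\cA$ is a quotient of a subalgebra of a product
of rings $L[t]/(t^l)$ of total dimension $O_d(n)$. In this sense the algebras
studied in \cite{Ran} already control all the others, and curves suffice in
every embedding dimension. The finite scheme $\Spec\cA$ is placed on a
\emph{singular} curve, and the whole problem is to keep the conductor of that
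curve of linear size. This is done as follows.
\begin{enumerate}[a)]
\item A finite scheme is always contained in a complete intersection, hence in
a smoothable scheme; see for instance \cite{BJ}. Over an infinite field, Lech's
inequality \cite{Lech} bounds the length needed by $d!\,n$. In
Section~\ref{sec2} an averaging argument gives a similar bound over a finite
field.
\item A complete intersection $g_1=\dots=g_d=0$ of length $N$ is the special
fibre of the family $g_i(x)=a_i+cx_i$. In Section~\ref{sec3} we show that the
discriminant of this family has multiplicity at most $dN$. We then find an arc
in the parameter space, defined over $K$, along which it vanishes to order at
most $2dN$.
\item The family restricted to this arc is the curve we want. Its Jacobian
determinant lies in its conductor, and the theorem follows in
Section~\ref{sec4}.
\end{enumerate}
The commutative algebra involved is classical. The valuations in a) are those
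of Rees's degree formula \cite{Rees}, and the argument in c) is Tate's
\cite[Appendix]{MR}. Jacobians and conductors are used in a similar way in
Lipman and Sathaye's proof of the Brian\c{c}on-Skoda theorem \cite{LS}.

\medskip

We should also say what is not proved. The known bounds for finite field
extensions are an input here, and we do not improve them. Only bilinear
operations are counted, so that our bounds are not directly comparable with
those of \cite{LMS,BCHS}. Finally, the exact growth of $C_d$, between $2^{cd}$
and $2^{O(d\log d)}$, remains open.

\medskip

\emph{Conventions.}
Algebras are associative, commutative and unital. The field $K$ is perfect,
except in Theorem~\ref{lower} where it is arbitrary. We put
\begin{equation}
\rho=\rho_K=
\begin{cases}
q/(q-1)&\text{if $K=\F_q$,}\\
1&\text{if $K$ is infinite,}
\end{cases}
\end{equation}
so that $1\leq\rho\leq2$. The order $\ord F$ of a power series $F$ is the least
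total degree of its terms, and $\ord0=\infty$. For multiplicities and
reductions of ideals we refer to \cite[\S14]{Matsumura} and
\cite[Chapters~8 and~11]{HS}.

\section{Curvilinear algebras and subquotients}\label{sec1}

\begin{definition}
The \emph{embedding dimension} of a finite-dimensional $K$-algebra $\cA$ is the
maximum of $\dim_{\cA/\fm}\fm/\fm^2$ over its maximal ideals $\fm$.
\end{definition}

A quotient of $K[x_1,\dots,x_d]$ has embedding dimension at most $d$. More
generally, the finite subschemes of a fixed $K$-scheme of finite type have
bounded embedding dimension.

Suppose that $\cA$ is local, with residue field $L$ and embedding dimension at
most $d$. Since $L/K$ is separable, Hensel's lemma lifts $L$ to a subfield of
$\cA$ containing $K$. Hence
\begin{equation}\label{cohen}
\cA\simeq L[[x_1,\dots,x_d]]/I
\end{equation}
for some ideal $I$. We say that a finite-dimensional algebra is a \emph{local
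complete intersection} if each of its local factors has a presentation
\eqref{cohen} in which $I$ is generated by a regular sequence. This property
does not depend on the presentation.

\begin{definition}
A $K$-algebra is \emph{curvilinear} if it is a finite product of algebras
$L[t]/(t^l)$, with $L/K$ a finite field extension and $l\geq1$. A
\emph{subquotient} of an algebra $\cC$ is a quotient of a subalgebra of $\cC$.
The \emph{curvilinear length}
\begin{equation}
\lambda(\cA/K)
\end{equation}
is the least dimension of a curvilinear $K$-algebra having $\cA$ as a
subquotient, or $\infty$ if there is none.
\end{definition}

Over $\F_q$, the curvilinear algebras are the products of the algebras
$\cA_q(m,l)$ of \cite[Section~3]{Ran}.

\begin{lemma}\label{formal}
\begin{enumerate}[a)]
\item If $\cA'$ is a quotient of $\cA$, then
$\lambda(\cA'/K)\leq\lambda(\cA/K)$.
\item One has $\lambda(\cA\times\cB/K)\leq\lambda(\cA/K)+\lambda(\cB/K)$.
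\item If $\cA$ is an algebra over a finite extension $L$ of $K$, then
$\lambda(\cA/K)\leq[L:K]\,\lambda(\cA/L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A quotient of a subquotient is a subquotient, and a product of subquotients is
a subquotient of the product. A curvilinear $L$-algebra is also a curvilinear
$K$-algebra.
\end{proof}

The only form of the Chudnovsky-Chudnovsky theorem that we need is Ballet's
uniform bound \cite{Ballet}, see also \cite{survey}: \emph{there is an absolute
constant $\beta$ such that}
\begin{equation}\label{ballet}
\mus(\F_{q^m}/\F_q)\leq\beta m\qquad\text{\emph{for all $q$ and all $m\geq1$.}}
\end{equation}
We put $b_K=2\beta$ if $K$ is finite, and $b_K=2$ if $K$ is infinite.

\begin{lemma}\label{transfer}
For every finite-dimensional $K$-algebra $\cA$,
\begin{equation}
\mus(\cA/K)\leq b_K\,\lambda(\cA/K).
\end{equation}
\end{lemma}
\begin{proof}
Let $\cB\subset\cC$ be a subalgebra and $\pi:\cB\to\cA$ a surjective morphism.
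Choose a linear section $s:\cA\to\cB$ of $\pi$ and a linear projection
$p:\cC\to\cB$. Then
\begin{equation}\label{sect}
xy=\pi p\bigl(s(x)s(y)\bigr)\qquad(x,y\in\cA),
\end{equation}
so that a symmetric algorithm for $\cC$ gives one of the same length for $\cA$.
This is \cite[Corollary~2.3]{Ran}. As $\mus$ is subadditive on products, it
remains to treat $\cC=L[t]/(t^l)$.

Write $L=K[x]/(Q)$. Then $\cC\simeq K[x]/(Q^l)$ by \eqref{cohen}, so it is
enough to multiply two polynomials of degree less than $N=\dim_K\cC$. If $K$ is
infinite, evaluation at $2N-1$ points does this. If $K=\F_q$, the product of
the two polynomials is determined by its class modulo an irreducible polynomial
of degree $2N-1$, and we apply \eqref{ballet} with $m=2N-1$.
\end{proof}

\section{Complete intersections of small length}\label{sec2}

In this section $B$ denotes a complete Cohen-Macaulay local $K$-algebra with
residue field $K$, of dimension $s\geq1$. For an $\fm_B$-primary ideal $I$ and
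a finite $B$-module $M$, we write $e(I;M)$ for the Hilbert-Samuel multiplicity,
taken in the dimension of $M$, with $e(I;0)=0$. If $M$ has finite length, this
is $\dim_KM$. The multiplicity does not change when $I$ is replaced by a
reduction.

If $y_1,\dots,y_s$ is a system of parameters of $B$, then $B$ is a free module
over the power series ring $P=K[[y_1,\dots,y_s]]$, of rank
\begin{equation}
\dim_KB/(y)=e((y);B).
\end{equation}
Each $f\in B$ thus has a norm $\Nm_{B/P}(f)\in P$, the determinant of
multiplication by $f$. It is non-zero if and only if $f$ is a non-zero-divisor.

\begin{lemma}\label{norm}
If $f\in B$ is a non-zero-divisor, then
\begin{equation}
\ord\Nm_{B/P}(f)=e((y);B/fB).
\end{equation}
In particular this order depends only on the ideal $(y)\subset B$, and not on
the choice of its generators $y_1,\dots,y_s$.
\end{lemma}
\begin{proof}
Both sides vanish if $f$ is a unit. Otherwise $B/fB$ is a $P$-module of
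dimension $s-1$, and the right-hand side is its multiplicity with respect to
$\fm_P$. For an irreducible $\pi\in P$, the length of $B/fB$ localized at
$(\pi)$ is the exponent of $\pi$ in $\Nm_{B/P}(f)$, by the theory of elementary
divisors over $P_{(\pi)}$. Moreover $e(\fm_P;P/\pi)=\ord\pi$. The associativity
formula for multiplicities now gives the result.
\end{proof}

Over an infinite field, cutting by a general element of $I$ preserves the
multiplicity. Over a finite field no element need have this property. The next
lemma says that the loss is small on average.

\begin{lemma}\label{cut}
Every $\fm_B$-primary ideal $I$ contains a non-zero-divisor $f$ such that
\begin{equation}
e(I;B/fB)\leq\rho\,e(I;B).
\end{equation}
\end{lemma}
\begin{proof}
Put $N=e(I;B)$. There is a finite extension $K'$ of $K$ such that, in
$B'=B\otimes_KK'$, the ideal $IB'$ has a reduction generated by $s$ elements
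$y_1,\dots,y_s$. Indeed the fibre cone $\bigoplus_kI^k/\fm_BI^k$ has dimension
$s$, and it suffices to lift a system of parameters of degree one, which exists
after a finite extension. If $K$ is infinite we can take $K'=K$, and then
$f=y_1$ gives equality in the lemma.

Suppose now that $K=\F_q$. The ring $B'$ is free of rank $N$ over
$P=K'[[y_1,\dots,y_s]]$. Let $\Omega$ be an algebraic closure of the fraction
field of $P$, and extend the valuation $\ord$ to a valuation
$v:\Omega\to\mathbb{Q}\cup\{\infty\}$. The multiplication operators on
$B'\otimes_P\Omega$ commute, so they can be put simultaneously in triangular
form. Their diagonal entries define morphisms of $P$-algebras
$\sigma_1,\dots,\sigma_N:B'\to\Omega$, not necessarily distinct. Setting
$v_i=v\circ\sigma_i$, we get
\begin{equation}\label{rees}
\ord\Nm_{B'/P}(f)=\sum_{i=1}^Nv_i(f)\qquad(f\in B').
\end{equation}

Fix $i$. We have $v_i\geq0$ on $B'$, since $B'$ is integral over $P$. We have
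$v_i\geq1$ on $I$, since $I$ is integral over the ideal $(y)$. As $y_1\in IB'$
and $v_i(y_1)=1$, there is an $h\in I$ with $v_i(h)=1$. For an integer
$j\geq0$, consider the $\F_q$-subspace
\begin{equation}
I_j=\{f\in I:\ v_i(f)>j\}.
\end{equation}
It contains $I^{j+1}$, so it is open in the compact group $I$. The elements
$h,h^2,\dots,h^j$ have the distinct values $1,2,\dots,j$, so they are linearly
independent modulo $I_j$. Hence $I_j$ has measure at most $q^{-j}$ for the Haar
probability measure of $I$. It follows that
\begin{equation}
\int_Iv_i(f)\,df\leq\int_I\lceil v_i(f)\rceil\,df\leq\sum_{j\geq0}q^{-j}=\rho.
\end{equation}

Summing over $i$ and using \eqref{rees}, we find an $f\in I$ whose norm has
order at most $\rho N$. This $f$ is a non-zero-divisor in $B'$, hence in $B$.
By Lemma~\ref{norm},
\begin{equation*}
e(I;B/fB)=e(IB';B'/fB')=e((y);B'/fB')\leq\rho N.\qedhere
\end{equation*}
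\end{proof}

\begin{proposition}\label{ci}
Let $R=K[[x_1,\dots,x_d]]$, and let $I\subset R$ be a proper ideal with
$\dim_KR/I=n<\infty$. Then $I$ contains a regular sequence $g_1,\dots,g_d$ such
that
\begin{equation}
\dim_KR/(g_1,\dots,g_d)\leq\rho^d\,e(I;R)\leq\rho^d\,d!\,n.
\end{equation}
\end{proposition}
\begin{proof}
Apply Lemma~\ref{cut} to $R$, then to $R/(g_1)$, and so on. Each of these rings
is Cohen-Macaulay. After $d$ steps the quotient has finite length, and its
multiplicity is its dimension over $K$. This proves the first inequality. The
second is Lech's inequality \cite{Lech}: in a regular local ring of dimension
$d$, the multiplicity of an ideal of finite colength is at most $d!$ times its
colength.
\end{proof}

\section{Smoothing with small discriminant}\label{sec3}

Let $R=K[[x_1,\dots,x_d]]$ with $d\geq1$, let $g_1,\dots,g_d\in\fm_R$ be a
regular sequence, and put
\begin{equation}
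N=\dim_KR/(g).
\end{equation}
By Nakayama's lemma, truncating the $g_i$ at a high enough order does not
change the ideal they generate. We therefore assume that they are polynomials.

Introduce one more variable $c$, and in $B=R[[c]]$ set
\begin{equation}\label{family}
a_i=g_i-cx_i,\qquad
J=\det\left(\frac{\partial g_i}{\partial x_j}-c\,\delta_{ij}\right)_{1\leq i,j\leq d}.
\end{equation}
We have $(a_1,\dots,a_d,c)=(g_1,\dots,g_d,c)$ as ideals of $B$. So $B$ is free
of rank $N$ over each of the two subrings
\begin{equation}
P=K[[a_1,\dots,a_d,c]],\qquad P'=K[[g_1,\dots,g_d,c]].
\end{equation}
Geometrically, $\Spec B\to\Spec P$ is the family of finite schemes
$g_i(x)=a_i+cx_i$. Its special fibre is $\Spec R/(g)$, and $J$ is its Jacobian
determinant. We call
\begin{equation}
\Delta=\Nm_{B/P}(J)\in P
\end{equation}
the \emph{discriminant} of the family.

\begin{proposition}\label{disc}
The discriminant $\Delta$ is non-zero, and $\ord\Delta\leq dN$.
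\end{proposition}
\begin{proof}
We first compute the norm of $J$ over $P'$. A basis of $R$ over
$K[[g_1,\dots,g_d]]$ is also a basis of $B$ over $P'$. Now $J$ is a polynomial
in $c$ with coefficients in $R$ and leading term $(-c)^d$. In this basis,
multiplication by $J$ thus has matrix
\begin{equation}
(-c)^d\,\mathrm{Id}+\sum_{k<d}c^kM_k,
\end{equation}
where the $M_k$ are $N\times N$ matrices over $K[[g_1,\dots,g_d]]$. Its
determinant is a polynomial in $c$ with leading term $(-c)^{dN}$. Hence $J$ is
a non-zero-divisor, and $\ord\Nm_{B/P'}(J)\leq dN$.

The variables of $P$ and those of $P'$ generate the same ideal of $B$. By
Lemma~\ref{norm}, the norms of $J$ over $P$ and over $P'$ have the same order.
\end{proof}

A general line through the origin meets $\Delta=0$ with multiplicity
$\ord\Delta$. Over a finite field, however, this hypersurface may contain every
rational line through the origin. We use arcs instead.

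\begin{lemma}\label{arc}
Let $G\in K[[t,u_1,\dots,u_m]]$ be non-zero, of order $\nu$. Then there are
$u_1(t),\dots,u_m(t)\in tK[t]$ such that
\begin{equation}
\ord G(t,u_1(t),\dots,u_m(t))\leq\rho\nu.
\end{equation}
\end{lemma}
\begin{proof}
We argue by induction on $\nu$, the case $\nu=0$ being clear. Let $G_\nu$ be
the initial form of $G$. Then $F(w)=G_\nu(1,w)$ is a non-zero polynomial of
degree at most $\nu$. If $K$ is infinite, choose $w\in K^m$ with $F(w)\neq0$
and take $u(t)=tw$.

Suppose $K=\F_q$. By the Schwartz-Zippel lemma with multiplicities \cite{DKSS},
the multiplicities of $F$ at the points of $\F_q^m$ add up to at most
$q^{m-1}\deg F$. So $F$ has multiplicity at most $\nu/q$ at some $w\in\F_q^m$.
Write
\begin{equation}
G\bigl(t,t(w+u)\bigr)=t^\nu G'(t,u).
\end{equation}
Then $G'(0,u)=F(w+u)$, so that $\ord G'\leq\nu/q<\nu$. The induction hypothesis
gives an arc $u'(t)$ along which $G'$ has order at most $\rho\nu/q$. Along
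$u(t)=t(w+u'(t))$, the order of $G$ is at most $\nu+\rho\nu/q=\rho\nu$.
\end{proof}

From now on $V=K[[t]]$.

\begin{proposition}\label{curve}
There are a $V$-algebra $\cO$, free of rank $N$ and generated by elements
$x_1,\dots,x_d$, and polynomials $F_1,\dots,F_d\in V[X_1,\dots,X_d]$ vanishing
at $x=(x_1,\dots,x_d)$, such that:
\begin{enumerate}[(i)]
\item $\cO/t\cO\simeq R/(g)$ as $K$-algebras;
\item the element $J=\det\bigl(\partial F_i/\partial X_j(x)\bigr)$ of $\cO$
satisfies $\ord\Nm_{\cO/V}(J)\leq\rho dN$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma~\ref{arc} to $\Delta$, viewed as a series that does not involve
$t$. By Proposition~\ref{disc} we obtain $a_1(t),\dots,a_d(t),c(t)\in tK[t]$
with
\begin{equation}\label{good}
\ord\Delta\bigl(a_1(t),\dots,a_d(t),c(t)\bigr)\leq\rho dN.
\end{equation}
They define a local morphism $P\to V$, and we set $\cO=B\otimes_PV$. This
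algebra is free of rank $N$ over $V$, and
$\cO/t\cO=B/(a_1,\dots,a_d,c)=R/(g)$. By Nakayama's lemma it is generated over
$V$ by the images of the $x_i$. These are a common zero of the polynomials
\begin{equation}
F_i=g_i(X)-c(t)X_i-a_i(t),
\end{equation}
whose Jacobian determinant at $x$ is the image of the element $J$ of
\eqref{family}. The norm commutes with base change, so (ii) is \eqref{good}.
\end{proof}

\section{The Chudnovsky-Chudnovsky theorem in any embedding dimension}\label{sec4}

The next lemma is a standard consequence of Tate's description of the trace on
a complete intersection \cite[Appendix]{MR}. We include the short proof.

\begin{lemma}\label{conductor}
Let $\cO$ be a $V$-algebra, free of finite rank and generated by
$x_1,\dots,x_d$. Let $F_1,\dots,F_d\in V[X_1,\dots,X_d]$ vanish at $x$, and
suppose that $J=\det(\partial F_i/\partial X_j(x))$ has non-zero norm. Then
$E=\cO[1/t]$ is an \'etale algebra over $K((t))$, and the integral closure
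$\tO$ of $V$ in $E$ satisfies
\begin{equation}
J\tO\subset\cO.
\end{equation}
\end{lemma}
\begin{proof}
The kernel of the multiplication map $\mathrm{mult}:\cO\otimes_V\cO\to\cO$ is
generated by the elements $\xi_j=x_j\otimes1-1\otimes x_j$. Taylor's formula
gives
\begin{equation}
0=F_i(x\otimes1)-F_i(1\otimes x)=\sum_jD_{ij}\,\xi_j,
\end{equation}
with $D_{ij}\in\cO\otimes_V\cO$ and
$\mathrm{mult}(D_{ij})=\partial F_i/\partial X_j(x)$. Put $D=\det(D_{ij})$. Then
$\mathrm{mult}(D)=J$, and by Cramer's rule $D$ annihilates the kernel of
$\mathrm{mult}$.

Since $J$ is invertible in $E$, the element $(J^{-1}\otimes1)D$ is a
separability idempotent of $E$. Hence $E$ is \'etale. Write
$D=\sum_ku_k\otimes w_k$ with $u_k,w_k\in\cO$. We claim that
\begin{equation}\label{tate}
Jz=\sum_ku_k\Tr_{E/K((t))}(w_kz)\qquad(z\in E).
\end{equation}
This can be checked after an extension of scalars that makes $E$ the algebra of
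functions on a finite set $S$. Then $D$ is a function on $S\times S$ that
vanishes off the diagonal and equals $J$ on the diagonal. The value at
$\sigma\in S$ of the right-hand side of \eqref{tate} is
$\sum_{\tau\in S}D(\sigma,\tau)z(\tau)=J(\sigma)z(\sigma)$, as claimed.

If $z\in\tO$, all the traces in \eqref{tate} lie in $V$, so $Jz\in\cO$.
\end{proof}

\begin{proposition}\label{cicurv}
Let $g_1,\dots,g_d$ be a regular sequence in the maximal ideal of
$R=K[[x_1,\dots,x_d]]$, and let $N=\dim_KR/(g)$. Then
\begin{equation}
\lambda\bigl((R/(g))/K\bigr)\leq(1+\rho d)N.
\end{equation}
\end{proposition}
\begin{proof}
Take $\cO$ and $J$ from Proposition~\ref{curve}, and $E$ and $\tO$ from
Lemma~\ref{conductor}. As $E$ is \'etale and $V$ is complete, $\tO$ is free of
rank $N$ over $V$, and it is a product of complete discrete valuation rings.
Their residue fields $L_j$ are finite over the perfect field $K$, so that
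\begin{equation}
\tO\simeq\prod_jL_j[[t_j]]
\end{equation}
as $K$-algebras. Consider the ideal $\fa=tJ\tO$ of $\tO$. It is generated by a
non-zero-divisor, so $\cC=\tO/\fa$ is curvilinear, and
\begin{equation}
\dim_K\cC=\ord\Nm_{E/K((t))}(tJ)\leq N+\rho dN.
\end{equation}
By Lemma~\ref{conductor} we have $\fa\subset t\cO$. Hence $\cO/\fa$ is a
subalgebra of $\cC$, and it maps onto $\cO/t\cO\simeq R/(g)$.
\end{proof}

\begin{theorem}\label{main}
Let $K$ be a perfect field, and let $\cA$ be a commutative $K$-algebra of
dimension $n\geq1$ and embedding dimension at most $d$.
\begin{enumerate}[a)]
\item The algebra $\cA$ is a quotient of a subalgebra of a curvilinear
$K$-algebra of dimension at most $(1+\rho d)\rho^dd!\,n$. In particular
\begin{equation}
\lambda(\cA/K)\leq\rho^{d+1}(d+1)!\;n.
\end{equation}
\item If $\cA$ is a local complete intersection, then
\begin{equation}
\lambda(\cA/K)\leq\bigl(1+\rho\min(d,\log_2n)\bigr)\,n.
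\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{formal}.b) we may assume that $\cA$ is local. Its residue field
$L$ is perfect and $\rho_L\leq\rho_K$. By \eqref{cohen} and
Lemma~\ref{formal}.c) we may therefore assume that $L=K$. The bounds increase
with $d$, so we may also take $d$ equal to the embedding dimension. If $d=0$
there is nothing to prove. Otherwise $\cA=R/I$, with $R=K[[x_1,\dots,x_d]]$ and
$I\subset\fm_R^2$.

By Proposition~\ref{ci}, the algebra $\cA$ is a quotient of a complete
intersection $R/(g)$ of dimension $N\leq\rho^dd!\,n$. Then a) follows from
Proposition~\ref{cicurv} and Lemma~\ref{formal}.a).

In case b) we take $I=(g)$ and $N=n$. Since $I\subset\fm_R^2$, we have
$n=e(I;R)\geq e(\fm_R^2;R)=2^d$, so that $d\leq\log_2n$.
\end{proof}

Together with Lemma~\ref{transfer}, this gives the bounds \eqref{intro1} and
\eqref{intro2} of the Introduction.

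\begin{corollary}\label{complexity}
Under the hypotheses of Theorem~\ref{main},
\begin{equation}
\mu(\cA/K)\leq\mus(\cA/K)\leq b_K\,\rho^{d+1}(d+1)!\;n.
\end{equation}
If $\cA$ is a local complete intersection, then
\begin{equation}
\mus(\cA/K)\leq b_K\bigl(1+\rho\min(d,\log_2n)\bigr)\,n.
\end{equation}
Here $\rho\leq2$, and $b_K$ is bounded by an absolute constant.
\end{corollary}

The second bound applies to every algebra defined by $d$ equations in $d$
unknowns with finitely many solutions, and in particular to triangular sets. It
also applies to a tensor product of $d$ monogenous algebras, for which
submultiplicativity \cite[Lemma~1.10]{Ran} gives a constant exponential in $d$.

\begin{example}
Let $K=\F_p$ and $g_i=x_i^p$, so that $R/(g)$ is the group algebra of
$(\mathbb{Z}/p\mathbb{Z})^d$ and $N=p^d$. All the partial derivatives of the
$g_i$ vanish. The equations $g_i(x)=a_i$ alone would thus give no smoothing,
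and the parameter $c$ is essential. Here $J=(-c)^d$ and $\Delta=\pm c^{dN}$, so
Proposition~\ref{disc} is sharp.

Take the arc $a_i=0$, $c=t$. The curve $\Spec\cO$ has equations $x_i^p=tx_i$.
Its branches are the axis $x=0$ and, for each $[w]\in\PP^{d-1}(\F_p)$, the
branch $x=\tau w$, $t=\tau^{p-1}$. We have $\fa=t^{d+1}\tO$, and the group
algebra is a subquotient of
\begin{equation}
\F_p[t]/(t^{d+1})\;\times\prod_{[w]\in\PP^{d-1}(\F_p)}\F_p[\tau]/(\tau^{(p-1)(d+1)}),
\end{equation}
an algebra of dimension $(d+1)p^d$.
\end{example}

\begin{remark}
The Introduction of \cite{Ran} describes two geometric approaches to bilinear
complexity, by secant varieties and by interpolation. Both occur in the proof
above. The generic fibre of $\Spec\cO$ is \'etale, which over an algebraically
closed field is a statement about border rank. Normalizing $\cO$ turns it into
an exact interpolation algorithm. In this passage each branch contributes its
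own order of vanishing of $J$. It is enough to bound the sum of these orders,
and we never need to bound the largest one.
\end{remark}

Since Theorem~\ref{main} concerns the algebra itself, it applies equally to
products of more than two factors.

\begin{corollary}
Under the hypotheses of Theorem~\ref{main}, suppose that $K$ is infinite, and
let $k\geq2$. Then there are $r\leq k\,(d+1)!\,n$ linear forms $\phi_i$ on
$\cA$ and elements $w_i\in\cA$ such that
\begin{equation}
z_1\cdots z_k=\sum_{i=1}^r\phi_i(z_1)\cdots\phi_i(z_k)\,w_i
\qquad(z_1,\dots,z_k\in\cA).
\end{equation}
\end{corollary}
\begin{proof}
The identity \eqref{sect} holds for any number of factors. We conclude as in
Lemma~\ref{transfer}, using that a product of $k$ polynomials of degree less
than $N$ is determined by its values at $kN$ points.
\end{proof}

\section{Dependence on the number of generators}\label{sec5}

For explicit algebras, the known lower bounds stop at about $3n$; see
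\cite{Blaeser,Zuiddam}. A counting argument shows nevertheless that the constant
in Corollary~\ref{complexity} is unbounded, and that for general algebras it
cannot be polynomial in $d$.

\begin{theorem}\label{lower}
Let $K$ be any field and let $s\geq1$. There is a local commutative $K$-algebra
$\cA$ with $d=128s$ generators such that
\begin{equation}
\mu(\cA/K)\geq\frac{2^{d/128}}{3}\,\dim_K\cA.
\end{equation}
\end{theorem}
\begin{proof}
Put $\kappa=64$ and $m=\kappa^s$. There is a bilinear map
$\theta:K^m\times K^m\to K^m$ of rank at least $m^2/3$. Indeed the bilinear
maps of rank at most $r$ form the image of a polynomial map
$K^{3rm}\to K^{m^3}$. If $3rm<m^3$ this map is not surjective, by cardinality
when $K$ is finite and by dimension when $K$ is infinite.

Let $\cB$ be the tensor product of $2s$ copies of
$K[x_1,\dots,x_\kappa]/(x_1,\dots,x_\kappa)^2$. It is local and has
$2\kappa s=d$ generators. It decomposes as
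\begin{equation}
\cB=\bigoplus_{S\subset T}\cB_S,\qquad T=\{1,\dots,2s\},\qquad
\dim\cB_S=\kappa^{|S|},
\end{equation}
where $\cB_S$ is the part of degree one in the factors indexed by $S$ and of
degree zero in the others. The product $\cB_S\cB_{S'}$ is zero if $S$ meets
$S'$. Otherwise multiplication identifies $\cB_S\otimes\cB_{S'}$ with
$\cB_{S\cup S'}$.

Split $T$ into two subsets $S_1,S_2$ of size $s$, and identify $\cB_{S_1}$ and
$\cB_{S_2}$ with $K^m$. Then $\theta$ becomes a linear map $\cB_T\to K^m$,
which we extend by zero on the other $\cB_S$. Set
\begin{equation}
I=\{f\in\cB:\ \theta(f\cB)=0\},\qquad\cA=\cB/I.
\end{equation}
The linear map $\theta$ factors through $\cA$. Hence the original bilinear map
is obtained from the multiplication of $\cA$ by composing with linear maps, and
$\mu(\cA/K)\geq m^2/3=2^{12s}/3$.

It remains to bound $\dim\cA$. An element $f\in\cB_S$ lies in $I$ if and only
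if $\theta(f\cB_{T\setminus S})=0$. So the image of $\cB_S$ in $\cA$ embeds in
$\Hom(\cB_{T\setminus S},K^m)$, and its dimension is at most
\begin{equation}
\min\bigl(\kappa^{|S|},\kappa^{3s-|S|}\bigr)\leq\kappa^{3s/2}.
\end{equation}
Summing over $S$ gives $\dim\cA\leq4^s\kappa^{3s/2}=2^{11s}$, and the theorem
follows.
\end{proof}

Let $C_K(d)$ be the supremum of $\mu(\cA/K)/\dim\cA$ over all non-zero
finite-dimensional quotients $\cA$ of $K[x_1,\dots,x_d]$. For $K$ perfect we
have proved that
\begin{equation}
\tfrac13\,2^{\lfloor d/128\rfloor}\;\leq\;C_K(d)\;\leq\;b_K\,\rho^{d+1}(d+1)!\,.
\end{equation}

\begin{question}
Is $C_K(d)=2^{O(d)}$? The factor $d!$ comes from Lech's inequality alone, and
it cannot be avoided as long as one passes through a complete intersection. For
$I=\fm_R^k$ with $k$ large, any regular sequence in $I$ has colength at least
$k^d$, whereas $\dim R/I\sim k^d/d!$. Yet over an infinite field, multiplying
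polynomials of degree less than $k$ by interpolation gives
$\mu\leq2^d\dim R/I$ for these algebras.
\end{question}

\begin{question}
Does Corollary~\ref{complexity} hold over imperfect fields? Theorem~\ref{main}
does not. If a field extension of $K$ is a subquotient of a curvilinear
algebra, then it is contained in one of the residue fields of that algebra.
These fields may themselves need many generators, so that
Lemma~\ref{transfer} no longer applies; and if one allows only simple
extensions in the definition, a non-simple extension is not a subquotient at
all.
\end{question}

\begin{thebibliography}{99}

\bibitem{Ballet}
S.~Ballet,
\emph{Curves with many points and multiplication complexity in any extension of $\F_q$},
Finite Fields Appl.~\textbf{5} (1999) 364--377.

\bibitem{survey}
S.~Ballet, J.~Chaumine, J.~Pieltant, M.~Rambaud, H.~Randriambololona \& R.~Rolland,
\emph{On the tensor rank of multiplication in finite extensions of finite fields and related issues in algebraic geometry},
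Russian Math. Surveys~\textbf{76} (2021) 29--89.

\bibitem{Bini}
D.~Bini,
\emph{Relations between exact and approximate bilinear algorithms. Applications},
Calcolo~\textbf{17} (1980) 87--97.

\bibitem{Blaeser}
M.~Bl\"aser,
\emph{Lower bounds for the bilinear complexity of associative algebras},
Comput. Complexity~\textbf{9} (2000) 73--112.

\bibitem{BL}
M.~Bl\"aser \& V.~Lysikov,
``On degeneration of tensors and algebras'',
in: \emph{MFCS 2016}, LIPIcs~\textbf{58}, 2016, pp.~19:1--19:11.

\bibitem{BCHS}
A.~Bostan, M.~Chowdhury, J.~van der Hoeven \& \'E.~Schost,
\emph{Homotopy techniques for multiplication modulo triangular sets},
J.~Symbolic Comput.~\textbf{46} (2011) 1378--1402.

\bibitem{BJ}
J.~Buczy\'nski \& J.~Jelisiejew,
\emph{Finite schemes and secant varieties over arbitrary characteristic},
Differential Geom. Appl.~\textbf{55} (2017) 13--67.

\bibitem{CO}
M.~Cenk \& F.~\"Ozbudak,
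\emph{On multiplication in finite fields},
J.~Complexity~\textbf{26} (2010) 172--186.

\bibitem{ChCh}
D.~V. \& G.~V. Chudnovsky,
\emph{Algebraic complexities and algebraic curves over finite fields},
J.~Complexity~\textbf{4} (1988) 285--316.

\bibitem{DKSS}
Z.~Dvir, S.~Kopparty, S.~Saraf \& M.~Sudan,
\emph{Extensions to the method of multiplicities, with applications to Kakeya sets and mergers},
SIAM J.~Comput.~\textbf{42} (2013) 2305--2328.

\bibitem{FZ}
C.~Fiduccia \& Y.~Zalcstein,
\emph{Algebras having linear multiplicative complexities},
J.~Assoc. Comput. Mach.~\textbf{24} (1977) 311--331.

\bibitem{HS}
C.~Huneke \& I.~Swanson,
\emph{Integral closure of ideals, rings, and modules},
London Math. Soc. Lecture Note Ser.~\textbf{336}, Cambridge Univ. Press, 2006.

\bibitem{Iarrobino}
A.~Iarrobino,
\emph{Reducibility of the families of $0$-dimensional schemes on a variety},
Invent. Math.~\textbf{15} (1972) 72--77.

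\bibitem{Lech}
C.~Lech,
\emph{Note on multiplicities of ideals},
Ark. Mat.~\textbf{4} (1960) 63--86.

\bibitem{LL}
T.~Lehmkuhl \& T.~Lickteig,
\emph{On the order of approximation in approximative triadic decompositions of tensors},
Theoret. Comput. Sci.~\textbf{66} (1989) 1--14.

\bibitem{LMS}
X.~Li, M.~Moreno Maza \& \'E.~Schost,
\emph{Fast arithmetic for triangular sets: from theory to practice},
J.~Symbolic Comput.~\textbf{44} (2009) 891--907.

\bibitem{LS}
J.~Lipman \& A.~Sathaye,
\emph{Jacobian ideals and a theorem of Brian\c{c}on-Skoda},
Michigan Math.~J.~\textbf{28} (1981) 199--222.

\bibitem{Matsumura}
H.~Matsumura,
\emph{Commutative ring theory},
Cambridge Stud. Adv. Math.~\textbf{8}, Cambridge Univ. Press, 1986.

\bibitem{MR}
B.~Mazur \& L.~Roberts,
\emph{Local Euler characteristics},
Invent. Math.~\textbf{9} (1970) 201--234.

\bibitem{Ran}
H.~Randriambololona,
\emph{Bilinear complexity of algebras and the Chudnovsky-Chudnovsky interpolation method},
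J.~Complexity~\textbf{28} (2012) 489--517.

\bibitem{Rees}
D.~Rees,
\emph{Degree functions in local rings},
Proc. Cambridge Philos. Soc.~\textbf{57} (1961) 1--7.

\bibitem{Schost}
\'E.~Schost,
``Multivariate power series multiplication'',
in: \emph{Proc. ISSAC 2005}, ACM, 2005, pp.~293--300.

\bibitem{STV}
I.~Shparlinski, M.~Tsfasman \& S.~Vladut,
``Curves with many points and multiplication in finite fields'',
in: \emph{Coding theory and algebraic geometry (Luminy, 1991)},
Lecture Notes in Math.~\textbf{1518}, Springer-Verlag, 1992, pp.~145--169.

\bibitem{Winograd}
S.~Winograd,
\emph{Some bilinear forms whose multiplicative complexity depends on the field of constants},
Math. Systems Theory~\textbf{10} (1977) 169--180.

\bibitem{Zuiddam}
J.~Zuiddam,
\emph{A note on the gap between rank and border rank},
Linear Algebra Appl.~\textbf{525} (2017) 33--44.

\end{thebibliography}

\end{document}
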